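\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{enumerate}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\eps}{\epsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\cut}{\mathrm{cut}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\rows}{\mathbf{1}_{\mathrm{row}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\pw}[1]{^{\langle #1\rangle}}

\title{Matrix Balancing in the Spectral Norm:\\
Optimal Diagonal Scaling in Almost-Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

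\begin{document}
\maketitle

\begin{abstract}
A square matrix $A$ is balanced by replacing it with $DAD^{-1}$, where $D$ is diagonal, in order to reduce its norm. Osborne's iteration and the fast algorithms that followed it do this for entrywise norms. Minimizing the \emph{spectral} norm is a classical problem of numerical linear algebra and robust control, normally solved by semidefinite programming. We prove the following for irreducible real or complex $n\times n$ matrices with $m$ non-zero entries.
\begin{enumerate}
\item For every fixed $\rho>0$, a scaling whose spectral norm is within a factor $1+\eps$ of the minimum can be found with $O(m^{1+\rho}\eps^{-c_\rho}(\log\log 4w)^2)$ arithmetic operations. Here $c_\rho$ is a constant, and $w$ is the sum of the moduli of the entries divided by the least non-zero modulus. Nothing is assumed about the signs of the entries, about spectral gaps, or about the optimal $D$, whose condition number may be exponential in $n$.
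\item The same bound holds for the Schatten $q$-norm, for every fixed $q\in\{2,6,10,\ldots\}$. The first member of this family is Osborne's objective.
\item A scaling that is computed from the moduli of the entries alone, as in every variant of Osborne's iteration, can miss the minimum spectral norm by a factor of $\Omega(\sqrt{n/\log n})$.
\end{enumerate}
The algorithm is randomized. It clusters an implicit dense graph defined by a power of the matrix, and uses the clusters to reduce the problem to minimum cost flow computations.
\end{abstract}

\thispagestyle{empty}
\newpage
\setcounter{page}{1}

\section{Introduction}

Consider an $n\times n$ real or complex matrix $A=(a_{ij})$ with $m$ non-zero entries. For a positive diagonal matrix $D$, the \emph{scaling} $DAD^{-1}$ has the same eigenvalues and the same sparsity pattern as $A$, but its norm can be much smaller. We call $D$ \emph{optimal} for a matrix norm if it minimizes that norm of $DAD^{-1}$. A matrix is \emph{balanced} in $L_p$ if each row has the same $L_p$ norm as the corresponding column. We write $\|\cdot\|_{\op}$ for the spectral norm and $\|\cdot\|_F$ for the Frobenius norm.

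The rounding errors of an eigenvalue computation scale with the norm of the matrix. This led Osborne~\cite{osborne} to minimize $\|DAD^{-1}\|_F$, which amounts to balancing in $L_2$. His iteration, in the form given by Parlett and Reinsch~\cite{parlett}, became a standard preprocessing step. Its complexity is by now well studied. Schulman and Sinclair~\cite{schulman} bounded the convergence time of a variant in $L_\infty$. Ostrovsky, Rabani, and Yousefi~\cite{ory,ory2} gave polynomial bounds in $L_p$ for finite $p$, building on the convex program of Kalantari et al.~\cite{kalantari}. Altschuler and Parrilo~\cite{altschuler} proved a near-linear bound for the uniformly random order, and Cai, Altschuler, and Diakonikolas~\cite{cai} proved one for the original cyclic order. The second-order methods of~\cite{allenzhu,cohen} run in near-linear time when the optimal $D$ has a moderate condition number. The Frobenius objective is also within the scope of the almost-linear time algorithm of Chen et al.~\cite{chen} for convex-cost flows. All of this work relies on the fact that an entrywise norm is an aggregate of non-negative contributions, one from each entry.

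The spectral norm is different, because entries can cancel. The quantity
\begin{equation}\label{eq:problem}
\min_D\ \|DAD^{-1}\|_{\op}
\end{equation}
has been studied as a goal for balancing~\cite{strom,chendemmel}, and it is central in control theory. It is Doyle's upper bound on the structured singular value for independent complex scalar uncertainties~\cite{doyle}. It is less than $1$ exactly when the system $v_{t+1}=Av_t$ has a diagonal quadratic Lyapunov function. The objective is convex in $\log D$~\cite{sezginer}, and the minimum is attained when $A$ is irreducible~\cite{balakrishnan}. The standard algorithms treat~\eqref{eq:problem} as a linear matrix inequality problem~\cite{boyd}, and they perform dense linear algebra in every iteration. Gradient methods have cheap iterations, but their iteration bounds are polynomial in the range of $\log D$, and that range can be of order $n$ even when all non-zero entries are $1$ or $2$. For non-negative matrices, \eqref{eq:problem} is the Perron root, which Ahmadinejad et al.~\cite{perron} compute in time almost linear in $m$ and polynomial in the logarithms of the condition numbers of the Perron vectors. Jambulapati et al.~\cite{jambulapati} give fast algorithms for a different diagonal scaling problem, that of minimizing a condition number. For general sparse matrices we know of no earlier algorithm that approximates~\eqref{eq:problem} within a constant factor in $o(n^2)$ time.

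We show that~\eqref{eq:problem} can be approximated in almost-linear time. For every fixed $\rho>0$, our algorithm finds a $(1+\eps)$-optimal $D$ with
\[
O\big(m^{1+\rho}\,\eps^{-c_\rho}\,(\log\log 4w)^2\big)
\]
operations (Theorem~\ref{thm:main} and Corollary~\ref{cor:main}). Here $w=\sum_{i,j}|a_{ij}|/a_{\min}$, and $a_{\min}$ is the least modulus of a non-zero entry. In particular, any accuracy $\eps=m^{-o(1)}$ is reached with an exponent of $m$ arbitrarily close to $1$. The algorithm works with Schatten norms, which include the Frobenius norm and approximate the spectral norm. We also show that entrywise balancing is no substitute: a matrix can be exactly balanced in every $L_p$ norm while its spectral norm exceeds the optimum by a factor of $\Omega(\sqrt{n/\log n})$ (Theorem~\ref{thm:lower}).

The result is a complexity bound and is not meant as a practical method. It counts operations on real numbers, and we do not analyze finite precision. Our exponent $c_\rho=2^{O(1/\rho)}$ grows as $\rho$ shrinks, and we leave open whether an absolute constant suffices. Some graph machinery should be expected in any solution. Indeed, given a digraph with integer arc lengths $l_{ij}$, put $a_{ij}=(4n)^{-nl_{ij}}$ on its arcs. Then~\eqref{eq:problem} is at most $n$ if there is no negative cycle, and at least $4n$ otherwise.

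The analysis in~\cite{ory} reads the gradient of the Frobenius objective as the imbalance of a non-negative flow on the entries of the matrix. For a Schatten norm the corresponding flow has both signs. We work instead with a dense bipartite \emph{coupling graph}, whose weights are the squared entries of an odd power of the matrix. We never write this graph down, but we can simulate its random walk. We cluster it and delete the matrix entries that lie between clusters. We then search for two scalings at once: a global one of unrestricted range, and a local one of small range that is at least as large on every surviving entry. A scaling that shrinks every entry cannot increase a Schatten norm, even in the presence of cancellations, so the local scaling certifies the global one. The admissible pairs are described by difference constraints, and we optimize over them using minimum cost flows. The main work is to show that a good pair exists. Either the optimal scaling has small range on most of each cluster, and then it can be truncated, or it does not, and then a tiny multiple of it already shrinks a noticeable part of the matrix.

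Several tools are borrowed. We simulate the walk by sketching a matrix polynomial, as in Arora and Kale~\cite{arora}. The clustering combines the entropy estimate for random walks in Benjamini et al.~\cite{benjamini} with the Cauchy hashing of Datar et al.~\cite{datar}. The choice among nested clusterings is a form of the familiar ball-growing argument, and the inner optimization is the Frank--Wolfe method~\cite{frank,jaggi}. The more routine proofs are collected in Section~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

This section sets up notation, states the results that we use as black boxes, and develops the matrix inequalities behind the analysis.

\paragraph{The problem.}
As is customary, we assume that $A$ is irreducible and $n\ge2$, so $m\ge n$. Diagonal entries are allowed. Fix $q=2p$, where $p$ is an odd positive integer. From here on $\|X\|$ denotes the Schatten $q$-norm, that is, the $L_q$ norm of the singular values of $X$. Its dual with respect to $\ip{Z}{X}=\mathrm{Re}\,\tr(Z^*X)$ is the Schatten $\frac{q}{q-1}$-norm, which we denote by $\|Z\|_*$. Note that $\max_{i,j}|X_{ij}|\le\|X\|_{\op}\le\|X\|\le\|X\|_F$.

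Let $V$ consist of $n$ row vertices $1,\ldots,n$ and $n$ column vertices $1',\ldots,n'$. Let $\rows\in\RR^V$ be the indicator of the row vertices. For $y\in\RR^V$ put
\[
y_{ij}=y_i-y_{j'},\qquad X[y]=\big(X_{ij}\,e^{y_{ij}}\big)_{i,j}.
\]
We regard $x\in\RR^n$ as the vector in $\RR^V$ with value $x_i$ at both $i$ and $i'$. Thus $A[x]=DAD^{-1}$ for $D=\diag(e^{x_1},\ldots,e^{x_n})$. Our goal is to approximate $\opt=\inf_{x\in\RR^n}\|A[x]\|$.

Throughout, $\Lambda$ is an integer with
\[
\Lambda\ge\max\{q,\ 1/\eps,\ 16\ln n,\ \Lambda_0\},
\]
where $\Lambda_0$ is a sufficiently large constant depending only on $\rho$. We use the last condition without comment to absorb constant factors.

\paragraph{The subroutines.}
We charge unit cost for real arithmetic, comparisons, $\exp$, $\ln$, rounding, and drawing a uniform, Gaussian, or Cauchy sample.

\begin{theorem}[\cite{bnw,chen,brand}]\label{thm:flow}
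Consider $O(m)$ constraints $v_a-v_b\le c_{ab}$ on $O(m)$ variables, with integers $|c_{ab}|\le C$, and let $C,U\ge2$. In expected time $m^{1+o(1)}\log C$ one can find a solution or report that there is none. If all $c_{ab}\ge0$, then in expected time $m^{1+o(1)}\log U\log C$ one can minimize over the solutions any linear function that is bounded below on them and has integer coefficients of modulus at most $U$.
\end{theorem}

The first problem is single-source shortest paths with negative lengths~\cite{bnw}. The second is the dual of an uncapacitated minimum cost flow problem~\cite{chen,brand}. Its solution is recovered from an optimal flow by one shortest path computation in the residual graph.

\paragraph{Convexity and averaging.}
For odd $r$, put $X\pw{r}=X(X^*X)^{(r-1)/2}$. This raises the singular values to the power $r$ and keeps the singular vectors. If $\|X\|=1$, then $Y=X\pw{q-1}$ satisfies $\|Y\|_*=1=\ip{Y}{X}$. We call $Y$ the \emph{dual} of $X$, and also of every positive multiple of $X$. The next lemma gathers known facts.

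\begin{lemma}\label{lem:basic}
Let $\|X\|=1$ and let $Y$ be the dual of $X$.
\begin{enumerate}[(i)]
\item The function $y\mapsto\ln\|X[y]\|$ is convex on $\RR^V$.
\item $\|X+E\|\le1+\ip{Y}{E}+q\|E\|^2$ for every matrix $E$.
\item If $\|Z\|_*\le1$ and $\ip{Z}{X}\ge1-\beta$, then $\|Z-Y\|_*\le2\sqrt{q\beta}$.
\end{enumerate}
\end{lemma}

Call a real function $\Gamma$ on $V\times V$ a \emph{kernel} if $\Gamma(a,b)=\EE[\omega_a\overline{\omega_b}]$ for a random vector $\omega\in\mathbb{C}^V$ with all $|\omega_a|=1$. Put $X^\omega=(\omega_iX_{ij}\overline{\omega_{j'}})_{i,j}$ and
\[
\Gamma\circ X=\big(\Gamma(i,j')X_{ij}\big)_{i,j}=\EE X^\omega .
\]
The matrices $X^\omega$ and $X$ have the same singular values. Hence $X\mapsto\Gamma\circ X$ is a contraction for both $\|\cdot\|$ and $\|\cdot\|_*$, and it is self-adjoint. A product of kernels is a kernel. We need two standard examples (see~\cite{bhatia}). For a partition $\PP$ of $V$, the indicator $\Gamma_\PP$ of lying in the same cluster is a kernel: give the clusters independent random signs. For $y\in\RR^V$, the function $e^{-|y_a-y_b|}$ is a kernel: take $\omega_a=e^{\ii\xi y_a}$ with $\xi$ a standard Cauchy variable. Applying the second example to $y-\eta\rows$ shows that
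\begin{equation}\label{eq:onesided}
y_{ij}\le\eta\ \text{ on the support of }X\quad\Longrightarrow\quad\|X[y]\|\le e^{\eta}\|X\|.
\end{equation}

\paragraph{The coupling graph.}
Let $\|B\|=1$. The \emph{coupling graph} of $B$ is the complete bipartite graph on $V$ with edge weights
\[
W(i,j')=W(j',i)=\big|(B\pw{p})_{ij}\big|^2 .
\]
The total weight of its edges is $\|B\|^q=1$. We write $W(F)$ for the weight of a set $F$ of edges, and $\pi_a=\frac12\sum_bW(a,b)$, so that $\pi$ is a probability distribution on $V$. The coupling graph of any other non-zero matrix is defined by normalizing it first. For a kernel $\Gamma$ put
\[
\cut(\Gamma)=\sum_{i,j}W(i,j')\big(1-\Gamma(i,j')\big).
\]
In particular, $\cut(\PP):=\cut(\Gamma_\PP)$ is the weight of the edges between different clusters of $\PP$. The next two lemmas say that we can access this graph quickly, and that it measures the effect of averaging.

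\begin{lemma}\label{lem:estimate}
Given $B\ne0$ with at most $m$ non-zero entries, a non-negative $f\in\RR^V$, and $\nu\in(0,1)$, we can estimate $\|B\|$ and all entries of $Wf$ within factors $1\pm\nu$, using $O(qm\Lambda^2/\nu^2)$ operations. The failure probability is at most $e^{-\Lambda^2}$.
\end{lemma}

We analyze all algorithms as if a failed estimate were replaced by the exact value, and we account for failures at the end.

\begin{lemma}\label{lem:cut}
Let $\|B\|=1$, and let $Y$ be the dual of $B$. For every kernel $\Gamma$,
\[
\tfrac1p\,\cut(\Gamma)\le1-\ip{Y}{\Gamma\circ B}\le2\,\cut(\Gamma).
\]
\end{lemma}

The following key lemma turns a decrease that is detected by one linear functional into a decrease of the norm. The differences $y_{ij}$ are bounded only from above, so the lemma does not follow from a Taylor expansion. Put
\[
z(\gamma)=\frac{\gamma^2}{256\,q}.
\]

\begin{lemma}\label{lem:gain}
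Let $0<\gamma<1$, $0\le\eta\le\sqrt\gamma/4$, and $z=z(\gamma)$. Let $\|X\|\le1$ and $\|Z\|_*\le1$, and let $y\in\RR^V$ satisfy $y_{ij}\le\eta$ on the support of $X$. If
\[
\ip{Z}{X}\ge1-z\qquad\text{and}\qquad\ip{Z}{X[y]}\le1-\gamma,
\]
then $\|X[zy]\|\le e^{-z\gamma/4}$.
\end{lemma}

\begin{proof}
Put $d_{ij}=\eta-y_{ij}$, which is non-negative on the support of $X$. For $v\ge0$, let $T_v$ multiply entry $(i,j)$ of a matrix by $e^{-v|d_{ij}|}$. This is multiplication by a kernel, and $X[vy]=e^{v\eta}T_vX$. The function $N(v)=\|T_vX\|$ is convex by Lemma~\ref{lem:basic}(i). It suffices to show that $N(z)\le1-z(\eta+\gamma/4)$. Since $\eta+\gamma/4\le1$, we may assume that $N(z)>1-z$.

Let $X'=T_zX$, let $Z'$ be its dual, and put $\psi(v)=N(z)-\ip{Z'}{T_vX'}$. Multiplying the entries of a matrix by $e^{\ii\theta d_{ij}}$ only changes the phases of its rows and columns. Therefore
\[
J(\theta)=N(z)-\ip{Z'}{(e^{\ii\theta d_{ij}}X'_{ij})_{i,j}}\ge0,
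\qquad\text{and}\qquad
\frac{\psi(v)}{v}=\frac1\pi\int_{-\infty}^{\infty}\frac{J(\theta)}{v^2+\theta^2}\,d\theta,
\]
where the identity comes from the characteristic function of the Cauchy distribution. So $\psi(v)/v$ is non-increasing, and $\psi'(0)\ge\psi(1)$. The differentiable function $v\mapsto\ip{Z'}{T_vX}$ is at most $N(v)$, with equality at $v=z$. Its derivative there is $-\psi'(0)$, which is thus a subgradient of $N$ at $z$. Hence
\begin{equation}\label{eq:Nz}
N(z)\le N(0)-z\psi'(0)\le1-z\psi(1).
\end{equation}

It remains to bound $\psi(1)=N(z)-\ip{T_zZ'}{T_1X}$. We have $\|T_zZ'\|_*\le1$ and $\ip{T_zZ'}{X}=N(z)>1-z$. By Lemma~\ref{lem:basic}(iii), applied to $X/\|X\|$, both $T_zZ'$ and $Z$ are within $2\sqrt{qz}=\gamma/8$ of the dual of $X$. Also,
\[
\ip{Z}{T_1X}\le e^{-\eta}(1-\gamma)\le1-\eta-\gamma+\tfrac{\eta^2}{2}+\eta\gamma\le1-\eta-\tfrac{23}{32}\gamma .
\]
Thus $\psi(1)\ge(1-z)-\ip{Z}{T_1X}-\gamma/4\ge\eta+\gamma/4$, and~\eqref{eq:Nz} completes the proof.
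\end{proof}

\section{Clustering the Coupling Graph}\label{sec:cluster}

We need partitions of $V$ that cut little weight and whose clusters are hard to pull apart. Fix $B$ with $\|B\|=1$ and at most $m$ non-zero entries.

\begin{definition}\label{def:connected}
A partition of $V$ is \emph{$t$-connected} if for every set $F$ of edges of the coupling graph there is a set $U\subseteq V$ with $\pi(U)\le2t\,W(F)$ and the following property. Any two vertices of $V\setminus U$ in the same cluster are joined by a path of at most $2t$ edges, none of them in $F$.
\end{definition}

The path may leave the cluster and may pass through $U$. A refinement of a $t$-connected partition is $t$-connected.

\begin{theorem}\label{thm:cluster}
Given an integer $\tau\ge\Lambda$, we can compute with $m\tau^{O(1)}$ operations a random partition $\PP$ of $V$ such that $\EE\,\cut(\PP)\le\tau^{-2}$, and $\PP$ is $\tau^{20}$-connected with probability at least $1-1/\Lambda$.
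\end{theorem}

\begin{proof}
Put $t=\tau^{20}$. Let $P$ be the lazy random walk on the coupling graph. It stays in place with probability $\frac12$, and otherwise follows an edge chosen proportionally to its weight. A vertex with $\pi_a=0$ always stays in place. The distribution $\pi$ is stationary. Write $P^r_a$ for the distribution after $r$ steps from $a$.

The algorithm picks $r$ uniformly from $\{0,\ldots,t-1\}$. It then computes $\Lambda^2$ hash functions, independent given $r$, and clusters together the vertices on which all of them agree. For one hash function, draw $\xi\in\RR^V$ with independent standard Cauchy entries, and let $f=P^r\xi$. Apply $P$ repeatedly to the positive part and to the negative part of $\xi$, using Lemma~\ref{lem:estimate} with relative error $1/(2t^2)$ per step. This gives $\tilde f$ with
\[
|\tilde f_a-f_a|\le\phi_a:=\frac1t\sum_bP^r_a(b)\,|\xi_b|\qquad\text{for all }a .
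\]
The hash value of $a$ is $\lfloor\tilde f_a+\upsilon\rfloor$, where $\upsilon$ is a single uniform sample from $[0,1)$. Given $\tilde f$, two vertices $a,b$ get different values with probability $\min\{1,|\tilde f_a-\tilde f_b|\}$. The cost is $m\tau^{O(1)}$.

We first bound the noise. For $0<\alpha\le1$, the inequality $\Pr[|\xi_b|>v]\le1/v$ gives $\EE\min\{1,\alpha|\xi_b|\}\le\alpha(1+\ln\frac1\alpha)$. The entropy of $P_a^r$ is at most $\ln 2n$, so summing over $b$ yields
\begin{equation}\label{eq:noise}
\EE\min\{1,\phi_a\}\le\frac{1+\ln t+\ln2n}{t}\le t^{-1/2}.
\end{equation}

Next we bound the cut. Let $h_r=\sum_a\pi_aH(P_a^r)$, where $H$ is the entropy. Since $P_a^{r+1}=\sum_bP(a,b)P_b^r$,
\[
\sum_{a,b}\pi_aP(a,b)\,\mathrm{KL}\big(P_b^r\,\big\|\,P_a^{r+1}\big)=h_{r+1}-h_r .
\]
The right-hand sides, for $r=0,\ldots,t-1$, add up to at most $\ln2n$. By Pinsker's inequality, $\EE\|P_b^r-P_a^{r+1}\|_1^2\le2\ln(2n)/t$ when $(a,b)$ is a step of the stationary walk. With probability $\frac12$ this step has $b=a$, and otherwise it is an edge drawn according to $W$ and oriented at random. For such an edge, the triangle inequality through $P_a^{r+1}$ therefore gives
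\[
\EE\|P_a^r-P_b^r\|_1^2\le8\ln(2n)/t\le\Lambda/t .
\]
Given $r,a,b$, the difference $f_a-f_b$ is distributed as $\|P_a^r-P_b^r\|_1$ times a standard Cauchy variable $\xi_0$. Use $\min\{1,v\}\le\sqrt v$, the value $\EE|\xi_0|^{1/2}=\sqrt2$, and~\eqref{eq:noise}. One hash function then separates the random edge with probability at most $\sqrt2(\Lambda/t)^{1/4}+2t^{-1/2}$. Hence $\EE\,\cut(\PP)\le\Lambda^3t^{-1/4}\le\tau^{-2}$.

Finally we prove connectivity. If $\|P_a^r-P_b^r\|_1>1$, then $|f_a-f_b|\ge2$ with probability more than $\frac14$. By~\eqref{eq:noise}, $\max\{\phi_a,\phi_b\}>\frac12$ with probability at most $4t^{-1/2}$. So each hash function separates $a$ from $b$ with probability at least $\frac15$. Except with probability $4n^2(4/5)^{\Lambda^2}\le1/\Lambda$, all vertices $a,b$ in a common cluster therefore satisfy $\|P_a^r-P_b^r\|_1\le1$, that is,
\[
\sum_{v\in V}\min\{P_a^r(v),P_b^r(v)\}\ge\tfrac12 .
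\]
Suppose this holds. Given $F$, let $U$ be the set of vertices from which the $r$-step walk uses an edge of $F$ with probability at least $\frac14$. Each step of the stationary walk uses $F$ with probability $W(F)/2$, so $\pi(U)\le2t\,W(F)$. Let $a,b\notin U$ lie in one cluster. Discarding the walks that use $F$ lowers the displayed sum by less than $\frac14+\frac14$. So some vertex is reached from both $a$ and $b$ by walks that avoid $F$.
\end{proof}

\section{Balancing in Almost-Linear Time}\label{sec:main}

We now present the algorithm and prove the main result.

\begin{theorem}\label{thm:main}
For every $\rho\in(0,1)$ there are a constant $c=2^{O(1/\rho)}$ and a randomized algorithm with the following guarantee. Given an irreducible $A\in\mathbb{C}^{n\times n}$ with $m$ non-zero entries, $q\in\{2,6,10,\ldots\}$, and $\eps\in(0,1)$, it returns $x\in\RR^n$ such that $\|A[x]\|\le(1+\eps)\,\opt$ with probability at least $1-1/n$. The expected number of operations is $O\big(m^{1+\rho}(q/\eps)^{c}(\log\log4w)^2\big)$, where the hidden constant depends only on $\rho$.
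\end{theorem}

\begin{corollary}\label{cor:main}
For every fixed $\rho>0$, with probability at least $1-1/n$ we can find a positive diagonal $D$ such that $\|DAD^{-1}\|_{\op}$ is within a factor $1+\eps$ of its minimum, using an expected $O\big(m^{1+\rho}\eps^{-c_\rho}(\log\log4w)^2\big)$ operations, where $c_\rho=2^{O(1/\rho)}$.
\end{corollary}

\begin{proof}
We have $\|X\|_{\op}\le\|X\|\le n^{1/q}\|X\|_{\op}$. Apply Theorem~\ref{thm:main} with $\rho/2$, with $\eps/4$, and with the least admissible $q\ge4\eps^{-1}\ln n$.
\end{proof}

The algorithm uses an integer $R=\Theta(1/\rho)$ and the scales $\tau_k=\Lambda^{140^k}$ for $0\le k\le R+1$. We have not tried to optimize the exponents. Put
\begin{gather*}
\gamma_0=\Lambda^{-7},\quad u_0=\Lambda^{-5},\qquad
\gamma_k=\tau_k^{-21},\quad u_k=\tau_k^{-23}\quad(1\le k\le R),\\
z_k=z(\gamma_k),\quad g_k=z_k\gamma_k/4\quad(0\le k\le R),\\
s=\tau_R^{44},\qquad M=\lceil n^{1/R}\rceil\Lambda^{15},\qquad K=sM,\qquad\sigma=\tau_R^{-200},\qquad\zeta=e^{-\Lambda/4}.
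\end{gather*}
Since $\Lambda\ge q$ is large, we have $\zeta\le\sigma$, and for $0\le k\le R$,
\begin{equation}\label{eq:params}
3\Lambda u_k\le\frac{\sqrt{\gamma_k}}4,\qquad g_k\ge\tau_k^{-65},\qquad z_k\ge z(g_k/3)\ge\tau_k^{-132}\ge\frac2{\tau_{k+1}} .
\end{equation}

The algorithm starts from a crude scaling.

\begin{lemma}\label{lem:start}
We can find $x\in\RR^n$ with $\|A[x]\|\le e^2n\cdot\opt$ using an expected $m^{1+o(1)}(\log\log4w)^2$ operations.
\end{lemma}

It then works in phases. Let $B_0=A[x]$ be the matrix at the start of a phase, and let $b_{\max}$ be the largest modulus of its entries. For each non-zero entry put
\[
\ell_{ij}=\big\lceil\ln\big(n\,b_{\max}/|(B_0)_{ij}|\big)\big\rceil\ge1 .
\]
Let $B$ be obtained from $B_0$ by deleting the entries with $\ell_{ij}>\Lambda$. In the analysis we multiply $B_0$, $B$, and $\opt$ by a common factor so that $\|B\|=1$; the algorithm is unaffected by this. Let $Y$ be the dual of $B$, and let $W$ and $\pi$ refer to the coupling graph of $B$.

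\begin{lemma}\label{lem:light}
\begin{enumerate}[(i)]
\item If $\Delta\in\RR^n$ satisfies $\Delta_{ij}\le\ell_{ij}/2$ on the support of $A$, then $\|B_0[\Delta]\|$ and $\|B[\Delta]\|$ differ by at most $\zeta$.
\item If $(1-\eps)\|B_0\|>\opt$, there is $\delta\in\RR^n$ such that $\delta_{ij}\le\ell_{ij}$ on the support of $A$, and $\|B[u\delta]\|\le1-u\eps+2\zeta$ for all $u\in[0,\frac12]$.
\end{enumerate}
\end{lemma}

For each $k=1,\ldots,R+1$, the phase computes a partition by Theorem~\ref{thm:cluster} with $\tau=\tau_k$. Let $\PP_k$ be the common refinement of the partitions numbered $k,\ldots,R+1$, so that $\PP_k$ refines $\PP_{k+1}$. We call the phase \emph{good} if
\begin{equation}\label{eq:good}
\cut(\PP_k)\le1/\tau_k\quad\text{and}\quad\PP_k\text{ is }\tau_k^{20}\text{-connected},\qquad\text{for }1\le k\le R+1 .
\end{equation}
By Markov's inequality, partition number $k$ cuts weight more than $1/(2\tau_k)$ with probability at most $2/\tau_k$. So a phase is good with probability at least $1-3(R+1)/\Lambda\ge\frac12$.

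For $0\le k\le R$, let $X_k=\Gamma_{\PP_{k+1}}\circ B$ be the part of $B$ inside the clusters of $\PP_{k+1}$. Let $Q_k$ be the set of pairs $(\Delta,y)\in\RR^n\times\RR^V$ such that
\begin{align}
\Delta_{ij}&\le z_ku_k\,\ell_{ij}&&\text{on the support of }A,\label{eq:Qa}\\
\Delta_{ij}&\le y_{ij}&&\text{on the support of }X_k,\label{eq:Qb}\\
|y_a|&\le K&&\text{for all }a\in V.\label{eq:Qc}
\end{align}
Here $\Delta$ is the global scaling and $y$ is the local one. The range of $\Delta$ is not restricted by $K$, which is the reason that a single phase can make progress on a problem with an ill-conditioned solution.

\begin{lemma}\label{lem:fw}
Let $X_k\ne0$ and $\ell_{\max}=\max\ell_{ij}$. With an expected $m^{1+o(1)}(qK/g_k)^{O(1)}\log(2\ell_{\max})$ operations we can find $(\Delta,y)\in Q_k$ such that $\ln\|X_k[y]\|$ is within $g_k/2$ of its minimum over $Q_k$.
\end{lemma}

\begin{algorithm}[t]
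\caption{SchattenBalance($A$, $q$, $\eps$)}\label{alg:main}
\begin{algorithmic}[1]
\State Compute $x$ by Lemma~\ref{lem:start}
\For{$\Lambda^3/\sigma$ phases}
\State From $B_0=A[x]$ compute the numbers $\ell_{ij}$ and the matrix $B$
\State Compute the partitions $\PP_1,\ldots,\PP_{R+1}$
\For{$k=0,\ldots,R$ with $X_k\neq0$}
\State Compute $(\Delta^k,y^k)\in Q_k$ by Lemma~\ref{lem:fw}, and put $x^k=x+z(g_k/3)\,\Delta^k$
\EndFor
\State Estimate $\|A[x]\|$ and each $\|A[x^k]\|$ within factors $1\pm\sigma/10$
\If{some $x^k$ has an estimate at most $1-\sigma/2$ times that of $x$}
\State Replace $x$ by such an $x^k$
\EndIf
\EndFor
\State\textbf{return} $x$
\end{algorithmic}
\end{algorithm}

Algorithm~\ref{alg:main} gives the whole procedure. Its analysis rests on the next lemma, which replaces the unknown direction $\delta$ by a local scaling of small range.

\begin{lemma}\label{lem:witness}
Suppose that the phase is good and that $\delta$ is as in Lemma~\ref{lem:light}(ii). Then there are $k\in\{0,\ldots,R\}$ and $y\in[-K,K]^V$ such that
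\[
u_k\delta_{ij}\le y_{ij}\le3\Lambda u_k\ \text{ on the support of }X_k,\qquad\text{and}\qquad\ip{Y}{X_k[y]}\le1-\gamma_k .
\]
\end{lemma}

\begin{proof}
Recall that $\delta_{ij}\le\Lambda$ on the support of $B$. We will use the following observation. If $f:\RR\to\RR$ is non-decreasing and $1$-Lipschitz, then on the support of $B$,
\begin{equation}\label{eq:lip}
\delta_{ij}-\Lambda\le\min\{\delta_{ij},0\}\le f(\delta_i)-f(\delta_j)\le\Lambda .
\end{equation}
Put $\theta=\Lambda^{-14}$. For a cluster $c\in\PP_1$, let
\[
\mu(c)=\min_{o\in\RR}\ \pi\{a\in c:\ |\delta_a-o|>s\}.
\]

\paragraph{Case (i): $\sum_{c\in\PP_1}\mu(c)\le\theta$.}
We take $k=0$. For each $c\in\PP_1$ let $o_c$ attain the minimum in $\mu(c)$. Let $E$ be the set of all vertices $a$ with $|\delta_a-o_c|>s$, where $c$ is the cluster of $a$. Then $\pi(E)\le\theta$. For $a\in c$, let $y_a$ be $u_0$ times the truncation of $\delta_a-o_c$ to $[-s,s]$. Then add $\Lambda u_0$ to $y_a$ for each row vertex $a\in E$, and subtract $\Lambda u_0$ for each column vertex $a\in E$. Clearly $|y_a|\le K$.

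Consider an entry in the support of $X_0$; both of its ends lie in one cluster. If neither end is in $E$, then $y_{ij}=u_0\delta_{ij}$. Otherwise~\eqref{eq:lip} gives $u_0\delta_{ij}\le y_{ij}\le3\Lambda u_0$. In particular, $\|X_0[y]\|\le2$ by~\eqref{eq:onesided}.

Let $Y'$ be $Y$ with the rows and columns in $E$ set to zero. Then $Y'=\Gamma_\PP\circ Y$, where $\PP$ consists of $V\setminus E$ and singletons, and $\cut(\PP)\le2\theta$. So $\|Y'\|_*\le1$, and $\ip{Y'}{B}\ge1-4\theta$ by Lemma~\ref{lem:cut}. Lemma~\ref{lem:basic}(iii) gives $\|Y-Y'\|_*\le4\sqrt{q\theta}$. The matrices $X_0[y]$ and $X_0[u_0\delta]$ agree on the support of $Y'$, and $\|X_0[u_0\delta]\|\le\|B[u_0\delta]\|$. Hence
\[
\ip{Y}{X_0[y]}\le\|B[u_0\delta]\|+8\sqrt{q\theta}\le1-\Lambda^{-6}+2\zeta+8\Lambda^{-13/2}\le1-\gamma_0 .
\]

\paragraph{Case (ii): $\sum_{c\in\PP_1}\mu(c)>\theta$.}
We first choose $k$. For $1\le k\le R$, call a cluster $c\in\PP_k$ \emph{large} if $\pi(c)>0$ and $\pi(c)\ge\pi(C)/M$, where $C$ is the cluster of $\PP_{k+1}$ that contains $c$. Each $C$ contains at most $M$ large clusters.

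The clusters $c\in\PP_1$ with $\pi(c)<\theta/(4n)$ contribute at most $\theta/2$ to $\sum_c\mu(c)$. Any other cluster of $\PP_1$ lies in a large cluster of $\PP_k$ for some $1\le k\le R$. Otherwise the mass of the cluster containing it would grow by a factor of more than $M^R\ge4n/\theta$ from $\PP_1$ to $\PP_{R+1}$, and would exceed $1$. We can therefore fix $k$ such that the clusters of $\PP_1$ inside large clusters of $\PP_k$ contribute at least $\theta/(2R)$ to $\sum_c\mu(c)$.

For a large $c\in\PP_k$, let $o_c$ be a median of $\delta$ on $c$ with respect to $\pi$, and let $E_c=\{a\in c:|\delta_a-o_c|>s\}$. For every $c_1\in\PP_1$ inside $c$ we have $\pi(E_c\cap c_1)\ge\mu(c_1)$. So
\begin{equation}\label{eq:spread}
\sum_{c\text{ large}}\pi(E_c)\ge\frac{\theta}{2R}.
\end{equation}

Next we define $y$. For $C\in\PP_{k+1}$, let $I_C$ be the union of the intervals $[o_c-s,o_c+s]$ over the large clusters $c\subseteq C$. Let $f_C(v)$ be the length of $I_C\cap(-\infty,v]$. This function is non-decreasing and $1$-Lipschitz, and its values lie in $[0,2sM]$. Put $f_a=f_C(\delta_a)$ for $a\in C$, and
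\[
y=u_k\,(f+\Lambda\rows).
\]
Then $|y_a|\le K$. By~\eqref{eq:lip}, $u_k\delta_{ij}\le y_{ij}\le\eta:=2\Lambda u_k$ on the support of $X_k$.

Let $F$ be the set of edges $\{a,b\}$ of the coupling graph that are cut by $\PP_{k+1}$ or have $u_k|f_a-f_b|\ge1$. We claim that $F$ is heavy. Put $t=\tau_k^{20}$, and let $U$ be the set given by the $t$-connectivity of $\PP_k$. Any two vertices $a,b\notin U$ in the same cluster of $\PP_k$ satisfy $u_k|f_a-f_b|\le2t<u_ks$, so $|f_a-f_b|<s$. Now let $c$ be large, and suppose that some $a\in E_c$ is not in $U$, say with $\delta_a>o_c+s$. Every $b\in c$ with $\delta_b\le o_c$ has $f_a-f_b\ge s$, so it belongs to $U$. Thus $\pi(U\cap c)\ge\pi(c)/2$. The case $\delta_a<o_c-s$ is symmetric, and if there is no such $a$ then $E_c\subseteq U$. In all cases $\pi(U\cap c)\ge\pi(E_c)/2$. With~\eqref{eq:spread}, we get
\[
W(F)\ge\frac{\pi(U)}{2t}\ge\frac{\theta}{8Rt}.
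\]

Finally, put $\tilde y=y-\eta\rows=u_k(f-\Lambda\rows)$, and consider the kernel
\[
\Gamma(a,b)=\Gamma_{\PP_{k+1}}(a,b)\,e^{-|\tilde y_a-\tilde y_b|}.
\]
Since $\tilde y_{ij}\le0$ on the support of $X_k$, we have $X_k[y]=e^\eta\,\Gamma\circ B$. On each edge of $F$, either $\Gamma=0$ or $|\tilde y_a-\tilde y_b|\ge1-\Lambda u_k\ge\ln2$. So $\cut(\Gamma)\ge W(F)/2$, and Lemma~\ref{lem:cut} gives
\[
\ip{Y}{X_k[y]}\le e^\eta\Big(1-\frac{W(F)}q\Big)\le1+4\Lambda\tau_k^{-23}-\Lambda^{-16}\tau_k^{-20}\le1-\gamma_k .
\]
The last step uses $\tau_k\ge\Lambda^{140}$.
\end{proof}

\begin{lemma}\label{lem:progress}
If a phase is good and $(1-\eps)\|A[x]\|>\opt$, then $\|A[x^k]\|\le(1-\sigma)\|A[x]\|$ for some $k$.
\end{lemma}

\begin{proof}
Take $\delta$ from Lemma~\ref{lem:light}, and $k$ and $y$ from Lemma~\ref{lem:witness}. By Lemma~\ref{lem:cut} and~\eqref{eq:good},
\begin{equation}\label{eq:near}
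\ip{Y}{X_k}\ge1-2/\tau_{k+1}.
\end{equation}
In view of~\eqref{eq:params}, Lemma~\ref{lem:gain} applies with $X=X_k$, $Z=Y$, $\gamma=\gamma_k$, and $\eta=3\Lambda u_k$. It gives $\|X_k[z_ky]\|\le e^{-g_k}$. The pair $(z_ku_k\delta,\,z_ky)$ belongs to $Q_k$. Hence the pair computed by the algorithm satisfies
\[
\|X_k[y^k]\|\le e^{-g_k/2}\le1-g_k/3 .
\]

By~\eqref{eq:Qb}, the scaling $\Delta^k-y^k$ does not enlarge any entry of $X_k[y^k]$. So $\|X_k[\Delta^k]\|\le\|X_k[y^k]\|$ by~\eqref{eq:onesided}. Put $Z=\Gamma_{\PP_{k+1}}\circ Y$. Then $\|Z\|_*\le1$, and
\[
\ip{Z}{B}=\ip{Y}{X_k}\ge1-z(g_k/3),\qquad
\ip{Z}{B[\Delta^k]}=\ip{Y}{X_k[\Delta^k]}\le1-g_k/3,
\]
using~\eqref{eq:near} and~\eqref{eq:params}. By~\eqref{eq:Qa}, on the support of $B$ we have
\[
\Delta^k_{ij}\le z_ku_k\Lambda\le z_k\sqrt{\gamma_k}/4\le\sqrt{g_k/3}\,/4,
\]
because $z_k\le1/12$. So Lemma~\ref{lem:gain} applies a second time, now to the whole matrix $B$, with $\gamma=g_k/3$. For $\Delta=z(g_k/3)\Delta^k$ it gives
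\[
\|B[\Delta]\|\le\exp\big(-\tau_k^{-197}/12\big)\le1-4\sigma .
\]
By~\eqref{eq:Qa} and Lemma~\ref{lem:light}(i), $\|B_0[\Delta]\|\le1-4\sigma+\zeta$ and $\|B_0\|\ge1-\zeta$. The lemma follows since $\zeta\le\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show that Algorithm~\ref{alg:main} returns $x$ with $\|A[x]\|\le\opt/(1-\eps)$. Running it with $\eps/2$ in place of $\eps$ then gives the theorem.

By the accuracy of the estimates, each replacement of $x$ multiplies $\|A[x]\|$ by at most $1-\sigma/4$. By Lemma~\ref{lem:start}, there are at most $4\ln(e^2n)/\sigma\le4\Lambda/\sigma$ replacements. As long as $(1-\eps)\|A[x]\|>\opt$, every good phase makes a replacement, by Lemma~\ref{lem:progress}. Each phase is good with probability at least $\frac12$, given the past. By a Chernoff bound, more than $4\Lambda/\sigma$ of the $\Lambda^3/\sigma$ phases are good, except with probability $e^{-\Lambda}$. The number of calls to Lemma~\ref{lem:estimate} is $(n\tau_{R+1})^{O(1)}$, so the probability that any estimate fails is also at most $e^{-\Lambda}$. The total failure probability is less than $1/n$.

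To bound the cost we need a bound on $\ell_{\max}$. The norm never increases, so $b_{\max}\le e^2n\cdot\opt\le e^2nw\,a_{\min}$ in every phase. Each non-zero entry lies on a directed cycle of length at most $n$ in the digraph of $A$, and scaling preserves the product of the entries along a cycle. Hence $b_{\max}/|(B_0)_{ij}|\le(e^2nw)^n$, and $\ell_{\max}=O(n\log 4w)$. We abort if this bound is violated, which can happen only after a failed estimate.

The number of phases is at most $\tau_{R+1}^2$, and $qK/g_k\le n^{1/R}\tau_{R+1}$. By Theorem~\ref{thm:cluster} and Lemmas~\ref{lem:estimate}, \ref{lem:start}, and~\ref{lem:fw}, the expected cost is
\[
m^{1+o(1)}\;n^{O(1/R)}\;\tau_{R+1}^{O(1)}\;(\log\log4w)^2,
\]
where the constants in the two $O(\cdot)$ exponents are absolute. Choose $R=\Theta(1/\rho)$ so that the second factor is at most $m^{\rho/2}$. We have $\tau_{R+1}=\Lambda^{2^{O(1/\rho)}}$, and we may take $\Lambda=O(q+1/\eps+\log n)$. The powers of $\log n$ are absorbed in $m^{\rho}$.
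\end{proof}

\section{A Lower Bound for Entrywise Balancing}\label{sec:lower}

Every version of Osborne's iteration, in every $L_p$ norm, depends only on the moduli of the entries. We show that this information does not suffice for the spectral norm.

\begin{theorem}\label{thm:lower}
Let $L\ge1$, $k=2^L$, and $n=k(L+1)$. There are irreducible matrices $A_0,\ldots,A_L\in\{0,\pm1\}^{n\times n}$ with a common support, each balanced in every $L_p$ norm, with the following property. For every positive diagonal $D$ there is $t$ such that $\|DA_tD^{-1}\|_{\op}$ is at least $\sqrt{k/2}=\Omega(\sqrt{n/\log n})$ times the minimum over all scalings of $A_t$. For $D=I$ this holds for every $t$.
\end{theorem}

\begin{proof}
Split the indices into $L+1$ blocks of size $k$, numbered modulo $L+1$. In $A_t$, block $(t,t+1)$ is the all-ones matrix, each other block $(r,r+1)$ is a Hadamard matrix, and the remaining blocks are zero. Every row and every column has $k$ entries of modulus $1$.

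The spectral norm of a matrix with this block pattern is the largest norm of a block. In $A_t$, one block has norm $k$ and $L$ blocks have norm $\sqrt k$. A scaling that is constant on each block can make all these norms equal to their geometric mean, which is $\sqrt k\cdot k^{1/(2L+2)}\le\sqrt{2k}$.

Now let $D$ have diagonal blocks given by the vectors $d_0,\ldots,d_L$, and let $d_r^{-1}$ denote the entrywise inverse. Block $(t,t+1)$ of $DA_tD^{-1}$ has norm $\|d_t\|_2\,\|d_{t+1}^{-1}\|_2$. By the Cauchy--Schwarz inequality, the product of these numbers over all $t$ is at least $k^{L+1}$. So one of them is at least $k$, and for $D=I$ all of them equal $k$.
\end{proof}

The bound is nearly tight. Since $\|X\|_{\op}\le\|X\|_F\le\sqrt n\,\|X\|_{\op}$, exact $L_2$ balancing always comes within a factor $\sqrt n$ of the minimum spectral norm.

\section{Proofs}\label{sec:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
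(i) Fix $y,y'\in\RR^V$ and $Z$ with $\|Z\|_*\le1$. The function $\lambda\mapsto\tr\big(Z^*X[y+\lambda(y'-y)]\big)$ is entire. The imaginary part of $\lambda$ only changes the phases of rows and columns. So the function is bounded on the strip $0\le\mathrm{Re}\,\lambda\le1$, by $\|X[y]\|$ on the left edge and by $\|X[y']\|$ on the right edge. Apply the three lines theorem and maximize over $Z$.

(ii) For $q\ge2$, the uniform smoothness inequality of Ball, Carlen, and Lieb~\cite{bcl} gives
\[
\|X+E\|^2+\|X-E\|^2\le2\|X\|^2+2(q-1)\|E\|^2 .
\]
Also $\|X-E\|^2\ge2\|X-E\|-1\ge1-2\ip{Y}{E}$. Substitute this, and use $\|X+E\|\le\frac12(1+\|X+E\|^2)$.

(iii) By (ii) and $\ip{Z}{X+E}\le\|X+E\|$, we have $\ip{Z-Y}{E}\le\beta+q\|E\|^2$ for all $E$. We may assume $\beta>0$. Maximize over all $E$ of norm $\sqrt{\beta/q}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:estimate}]
Let $G=B\pw{p}$, and let $f_{\mathrm{col}}$ be the restriction of $f$ to the column vertices. Then $\|B\|^q(Wf)_i$ is the squared Euclidean norm of row $i$ of $G\,\diag(f_{\mathrm{col}})^{1/2}$. Multiply this matrix on the right by a suitably normalized Gaussian matrix with $O(\Lambda^2/\nu^2)$ columns. By the Johnson--Lindenstrauss lemma~\cite{jl}, applied to real and imaginary parts, all squared row norms are preserved within $1\pm\nu/4$, except with probability $e^{-2\Lambda^2}$. Each column of the product takes $p$ multiplications by $B$ or $B^*$. The column vertices are treated in the same way using $G^*$. Taking $f$ to be all ones and summing over the rows estimates $\|G\|_F^2=\|B\|^q$, which supplies the normalization.
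\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cut}]
For real $\alpha,\beta$ we have the Stroock--Varopoulos type inequalities
\begin{equation}\label{eq:scalar}
\tfrac1p\,(\alpha^p-\beta^p)^2\le(\alpha-\beta)(\alpha^{q-1}-\beta^{q-1})\le2\,(\alpha^p-\beta^p)^2 .
\end{equation}
The first follows by applying the Cauchy--Schwarz inequality to $\int_\beta^\alpha pv^{p-1}\,dv$ and using $p^2/(2p-1)\le p$. For the second, the middle expression equals $\alpha^q+\beta^q-\alpha\beta(\alpha^{q-2}+\beta^{q-2})$. If $\alpha\beta\ge0$, this is at most $(\alpha^p-\beta^p)^2$ by the arithmetic-geometric mean inequality. If $\alpha\beta<0$, it is at most $2(\alpha^q+\beta^q)\le2(\alpha^p-\beta^p)^2$.

Let $H$ and $H'$ be Hermitian matrices, with eigenvalues $\alpha_a$ and $\beta_b$ and orthonormal eigenvectors $v_a$ and $v'_b$. For all positive integers $r,r'$,
\[
\tr\big[(H^r-H'^r)(H^{r'}-H'^{r'})\big]=\sum_{a,b}|v_a^*v'_b|^2(\alpha_a^r-\beta_b^r)(\alpha_a^{r'}-\beta_b^{r'}).
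\]
Take $H=\left(\begin{smallmatrix}0&B\\B^*&0\end{smallmatrix}\right)$, and define $H'$ in the same way from $B^\omega$. For odd $r$, the upper right blocks of $H^r$ and $H'^r$ are $B\pw{r}$ and $(B\pw{r})^\omega$. With $G=B\pw{p}$, \eqref{eq:scalar} therefore gives
\[
\tfrac1p\,\|G-G^\omega\|_F^2\le\ip{Y-Y^\omega}{B-B^\omega}\le2\,\|G-G^\omega\|_F^2 .
\]
Now take expectations over $\omega$. We have $\EE\|G-G^\omega\|_F^2=2\,\cut(\Gamma)$, and the middle term has expectation $2-2\ip{Y}{\Gamma\circ B}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:start}]
For each non-zero entry put $\lambda_{ij}=\lceil\ln(|a_{ij}|/a_{\min})\rceil$. Using binary search and Theorem~\ref{thm:flow}, find the least integer $\nu$ for which the system $\lambda_{ij}+x_i-x_j\le\nu$ is feasible, together with a solution $x$. We have $0\le\nu\le\lceil\ln w\rceil$, which gives the stated cost. Every entry of $A[x]$ has modulus at most $a_{\min}e^\nu$, so $\|A[x]\|\le na_{\min}e^\nu$.

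The system is infeasible for $\nu-1$, so on some directed cycle the mean of $\lambda_{ij}$ exceeds $\nu-1$. The geometric mean of the moduli of the entries on this cycle exceeds $a_{\min}e^{\nu-2}$, and it is the same in every scaling. Hence $\opt\ge a_{\min}e^{\nu-2}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:light}]
(i) The largest entry of $B_0$ is not deleted, so $b_{\max}\le\|B\|=1$. A deleted entry has modulus at most $ne^{1-\ell_{ij}}$. After scaling by $\Delta$, its modulus is at most $ne^{1-\ell_{ij}/2}\le ne^{1-\Lambda/2}$. So $\|(B_0-B)[\Delta]\|_F\le n^2e^{1-\Lambda/2}\le\zeta$.

(ii) Choose $\delta$ with $\|B_0[\delta]\|\le(1-\eps)\|B_0\|$. Each entry of $B_0[\delta]$ has modulus at most $\|B_0\|\le nb_{\max}$, so $\delta_{ij}\le\ell_{ij}$. By Lemma~\ref{lem:basic}(i) and part (i) with $\Delta=0$,
\[
\|B_0[u\delta]\|\le(1-\eps)^u\|B_0\|\le(1-u\eps)(1+\zeta).
\]
Now apply part (i) with $\Delta=u\delta$.
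\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:fw}]
Put $\varphi(y)=\ln\|X_k[y]\|$, which is convex. Fix $y$, let $X=X_k[y]/\|X_k[y]\|$, and let $Y_X$ be its dual. Let $h\in\RR^V$ with $\|h\|_\infty\le\frac14$. Expanding the two diagonal exponentials gives
\[
X[h]=X+E_1+E_2,\qquad E_1=(h_{ij}X_{ij})_{i,j},\qquad\|E_1\|\le2\|h\|_\infty,\qquad\|E_2\|\le3\|h\|_\infty^2 .
\]
The singular value decomposition shows that $\ip{Y_X}{E_1}=\sum_{i,j}h_{ij}|(X\pw{p})_{ij}|^2$. Thus the coordinates of $\nabla\varphi(y)$ are the weighted degrees in the coupling graph of $X$, with a minus sign at the column vertices. In particular $\|\nabla\varphi\|_1=2$. By Lemma~\ref{lem:basic}(ii),
\begin{equation}\label{eq:smooth}
\varphi(y+h)\le\varphi(y)+\nabla\varphi(y)\cdot h+6q\|h\|_\infty^2 .
\end{equation}

Put $\alpha=g_k/2$, $\nu=\alpha/(8K)$, and $\lambda=\alpha/(96qK^2)$. Start from $(0,0)\in Q_k$. At the point $(\Delta,y)$, use Lemma~\ref{lem:estimate} and rounding to compute a vector $\tilde g$ with $\|\tilde g-\nabla\varphi(y)\|_1\le\nu$, whose coordinates are integer multiples of $1/\lceil4n/\nu\rceil$. Find $(\hat\Delta,\hat y)\in Q_k$ that minimizes $\tilde g\cdot\hat y$, and move to $(1-\lambda)(\Delta,y)+\lambda(\hat\Delta,\hat y)$.

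Let $y^*$ be optimal, and let $\mathrm{gap}=\varphi(y)-\varphi(y^*)$. By~\eqref{eq:Qc} and convexity,
\[
\nabla\varphi(y)\cdot(\hat y-y)\le\nabla\varphi(y)\cdot(y^*-y)+2K\nu\le-\mathrm{gap}+2K\nu .
\]
By~\eqref{eq:smooth}, the gap after the step is at most
\[
(1-\lambda)\,\mathrm{gap}+2\lambda K\nu+24q\lambda^2K^2=(1-\lambda)\,\mathrm{gap}+\lambda\alpha/2 .
\]
The initial gap is at most $2K$. So after $\lceil\lambda^{-1}\ln(4K/\alpha)\rceil$ steps it is at most $\alpha$.

It remains to solve the linear program in each step. Regard $\Delta$ as a vector on $V$, and substitute $v=\Delta-y$. Constraint~\eqref{eq:Qb} becomes $v_i-v_{j'}\le0$, and constraint~\eqref{eq:Qc} becomes $|\Delta_a-v_a|\le K$. Together with~\eqref{eq:Qa}, these are $O(m)$ difference constraints on the $3n$ variables $(\Delta,v)$, with non-negative right-hand sides. The objective $\tilde g\cdot(\Delta-v)$ is bounded on them. The number $1/(z_ku_k)$ is an integer of size $g_k^{-O(1)}$, and multiplying by it makes the right-hand sides integral. The objective becomes integral after multiplying by $\lceil4n/\nu\rceil$. Theorem~\ref{thm:flow} now gives the stated cost.
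\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{perron} A.~Ahmadinejad, A.~Jambulapati, A.~Saberi, and A.~Sidford. Perron--Frobenius theory in nearly linear time: positive eigenvectors, M-matrices, graph kernels, and other applications. In \emph{SODA}, 2019.

\bibitem{allenzhu} Z.~Allen-Zhu, Y.~Li, R.~Oliveira, and A.~Wigderson. Much faster algorithms for matrix scaling. In \emph{FOCS}, 2017.

\bibitem{altschuler} J.~M. Altschuler and P.~A. Parrilo. Near-linear convergence of the Random Osborne algorithm for matrix balancing. \emph{Math. Program.}, 198, 2023.

\bibitem{arora} S.~Arora and S.~Kale. A combinatorial, primal-dual approach to semidefinite programs. In \emph{STOC}, 2007.

\bibitem{balakrishnan} V.~Balakrishnan and S.~Boyd. Existence and uniqueness of optimal matrix scalings. \emph{SIAM J. Matrix Anal. Appl.}, 16:29--39, 1995.

\bibitem{bcl} K.~Ball, E.~A. Carlen, and E.~H. Lieb. Sharp uniform convexity and smoothness inequalities for trace norms. \emph{Invent. Math.}, 115:463--482, 1994.

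\bibitem{benjamini} I.~Benjamini, H.~Duminil-Copin, G.~Kozma, and A.~Yadin. Disorder, entropy and harmonic functions. \emph{Ann. Probab.}, 43, 2015.

\bibitem{bnw} A.~Bernstein, D.~Nanongkai, and C.~Wulff-Nilsen. Negative-weight single-source shortest paths in near-linear time. In \emph{FOCS}, 2022.

\bibitem{bhatia} R.~Bhatia. \emph{Positive Definite Matrices}. Princeton University Press, 2007.

\bibitem{boyd} S.~Boyd, L.~El~Ghaoui, E.~Feron, and V.~Balakrishnan. \emph{Linear Matrix Inequalities in System and Control Theory}. SIAM, 1994.

\bibitem{brand} J.~van~den Brand, L.~Chen, R.~Kyng, Y.~P. Liu, R.~Peng, M.~Probst~Gutenberg, S.~Sachdeva, and A.~Sidford. A deterministic almost-linear time algorithm for minimum-cost flow. In \emph{FOCS}, 2023.

\bibitem{cai} X.~Cai, J.~M. Altschuler, and J.~Diakonikolas. Near-linear runtime for a classical matrix preconditioning algorithm. arXiv:2503.16312, 2025.

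\bibitem{chen} L.~Chen, R.~Kyng, Y.~P. Liu, R.~Peng, M.~Probst~Gutenberg, and S.~Sachdeva. Maximum flow and minimum-cost flow in almost-linear time. In \emph{FOCS}, 2022.

\bibitem{chendemmel} T.-Y. Chen and J.~W. Demmel. Balancing sparse matrices for computing eigenvalues. \emph{Linear Algebra Appl.}, 309, 2000.

\bibitem{cohen} M.~B. Cohen, A.~M\k{a}dry, D.~Tsipras, and A.~Vladu. Matrix scaling and balancing via box constrained Newton's method and interior point methods. In \emph{FOCS}, 2017.

\bibitem{datar} M.~Datar, N.~Immorlica, P.~Indyk, and V.~S. Mirrokni. Locality-sensitive hashing scheme based on $p$-stable distributions. In \emph{SoCG}, 2004.

\bibitem{doyle} J.~Doyle. Analysis of feedback systems with structured uncertainties. \emph{IEE Proc. D}, 129:242--250, 1982.

\bibitem{frank} M.~Frank and P.~Wolfe. An algorithm for quadratic programming. \emph{Naval Res. Logist. Quart.}, 3:95--110, 1956.

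\bibitem{jaggi} M.~Jaggi. Revisiting Frank--Wolfe: projection-free sparse convex optimization. In \emph{ICML}, 2013.

\bibitem{jambulapati} A.~Jambulapati, J.~Li, C.~Musco, K.~Shiragur, A.~Sidford, and K.~Tian. Structured semidefinite programming for recovering structured preconditioners. arXiv:2310.18265, 2023.

\bibitem{jl} W.~B. Johnson and J.~Lindenstrauss. Extensions of Lipschitz mappings into a Hilbert space. \emph{Contemp. Math.}, 26:189--206, 1984.

\bibitem{kalantari} B.~Kalantari, L.~Khachiyan, and A.~Shokoufandeh. On the complexity of matrix balancing. \emph{SIAM J. Matrix Anal. Appl.}, 18:450--463, 1997.

\bibitem{osborne} E.~E. Osborne. On pre-conditioning of matrices. \emph{J. ACM}, 7:338--345, 1960.

\bibitem{ory} R.~Ostrovsky, Y.~Rabani, and A.~Yousefi. Matrix balancing in $L_p$ norms: a new analysis of Osborne's iteration. arXiv:1606.08083, 2016. Conference version in \emph{SODA}, 2017.

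\bibitem{ory2} R.~Ostrovsky, Y.~Rabani, and A.~Yousefi. Strictly balancing matrices in polynomial time using Osborne's iteration. In \emph{ICALP}, 2018.

\bibitem{parlett} B.~N. Parlett and C.~Reinsch. Balancing a matrix for calculation of eigenvalues and eigenvectors. \emph{Numer. Math.}, 13:293--304, 1969.

\bibitem{schulman} L.~J. Schulman and A.~Sinclair. Analysis of a classical matrix preconditioning algorithm. \emph{J. ACM}, 64, 2017.

\bibitem{sezginer} R.~S. Sezginer and M.~L. Overton. The largest singular value of $e^XA_0e^{-X}$ is convex on convex sets of commuting matrices. \emph{IEEE Trans. Automat. Control}, 35, 1990.

\bibitem{strom} T.~Str\"om. Minimization of norms and logarithmic norms by diagonal similarities. \emph{Computing}, 10:1--7, 1972.

\end{thebibliography}

\end{document}
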